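\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OP}{{\mathcal O}_{{\mathbb P}^n}}
\newcommand{\OX}{{\mathcal O}_X}
\newcommand{\HH}{{\mathrm H}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\begin{document}
\title[Rank two ACM bundles]{Rank two ACM bundles on hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F05}
\keywords{Vector bundles, hypersurfaces, arithmetically Cohen-Macaulay}

\begin{abstract}
We give a short proof of the theorem of Mohan Kumar, Rao and Ravindra
on the splitting and rigidity of rank two arithmetically
Cohen-Macaulay bundles on hypersurfaces.
\end{abstract}
\maketitle

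\section{Introduction}

Let $E$ be a vector bundle on a smooth hypersurface $X\subset\PP^n$,
over an algebraically closed field of characteristic zero. One says
that $E$ is {\it arithmetically Cohen-Macaulay} (ACM) if the modules
$\HH^i_*(E)=\bigoplus_k\HH^i(E(k))$ vanish for $0<i<n-1$, and that $E$
{\it splits} if it is a direct sum of line bundles. Horrocks
\cite{Horrocks} showed that a bundle on $\PP^n$ without intermediate
cohomology splits. The purpose of this note is to give a short proof of
the following counterpart for rank two bundles on hypersurfaces.

\begin{thm}[Mohan Kumar, Rao and Ravindra \cite{MRR}]\label{main}
Let $E$ be a rank two ACM bundle on a smooth hypersurface
$X\subset\PP^n$ of degree $d\geq 2$.
\begin{enumerate}
\item For $n\geq 6$, the bundle $E$ splits.
\item Suppose that $n=5$.
\begin{enumerate}
\item We have $\HH^1_*(E^\vee\otimes E)=0$, so $E$ is rigid.
\item If $d\geq 3$ and $X$ is general, then $E$ splits.
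\end{enumerate}
\item Suppose that $n=4$, $d\geq 5$ and $X$ is general. Then
$\HH^1(E^\vee\otimes E)$ and $\HH^2(E^\vee\otimes E)$ vanish, so $E$ is
rigid.
\end{enumerate}
Here ``general'' means that $X$ belongs to a dense Zariski open set of
hypersurfaces which depends only on $n$ and $d$.
\end{thm}

\begin{rmks}
\hfill
\begin{enumerate}
\item Part (1) is due to Kleppe \cite{Kleppe}, and Tripathi gave further
proofs in \cite{T1,T2}. Chiantini and Madonna \cite{CM} proved (2b) for
$d\leq 6$. It is now known that $E$ splits when $X\subset\PP^4$ is
general of degree $d\geq 6$ \cite{MRR2,Ravindra}. We do not reprove
this later result. Together with \cite{CM} it yields another proof of
(2b), but both \cite{MRR2} and \cite{Ravindra} depend on the families
of bundles constructed in \cite{MRR}.

\item We keep the strategy of \cite{MRR}, which is to show that
$\HH^2_*(E^\vee\otimes E)$ is cyclic, that it vanishes in degree zero
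when $X$ is general, and then to apply Serre duality. The idea of taking
a second exterior power, the local form (\ref{local}) and the bound
$r\leq 2d$ used below also come from there. What we simplify are the
proofs of the first two steps, which occupy nearly all of that paper.

\item Behind Lemma \ref{sequences} is the standard exterior square
$S^2F_1\to F_1\otimes F_0\to\Lambda^2F_0$ of a map $F_1\to F_0$. A
closely related complex is part of the resolution of Pfaffian ideals in
\cite{JP}. Tripathi \cite{T2} combines exact complexes of this type on
$X$ with the auxiliary sheaves of \cite{MRR}. He obtains the vanishing
in Corollary \ref{cohomology}, in any rank provided $\Lambda^2E$ is ACM,
and pairs it with Serre duality as we do. We use the complex once, on
$\PP^n$. There it fails to be exact, and its middle homology is the
sheaf we want to study.

\item Differentiating the Pfaffian is a familiar way of testing whether
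a general form is a Pfaffian with a given degree matrix; see \cite{AR},
Schreyer's appendix to \cite{Beauville}, and
\cite[Proposition 1.3]{Chiantini}. Proposition \ref{general} adapts
this idea. By differentiating the determinant over a truncated
polynomial ring, it treats all degree matrices at once. This one
computation replaces Section 3 of \cite{MRR}: we need not bound the
degrees of the generators of $E$, construct families of bundles, or
compute an obstruction class.
\end{enumerate}
\end{rmks}

In outline, the proof runs as follows. Let $R$ be the homogeneous
coordinate ring of $\PP^n$, and let $I\subset R$ be generated by the
equation of $X$ and the wedge products of pairs of twisted sections of
$E$. If $I=R$, then $E$ splits. Two exact sequences show that
$\HH^2_*(E^\vee\otimes E)=(R/I)(d)$ and that the higher intermediate
cohomology vanishes (Corollary \ref{cohomology}). For general $X$, the
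ideal $I$ contains every form of degree $d$ (Proposition
\ref{general}). Each part of the theorem then follows from Serre
duality. The only other tools are Horrocks' criterion, the
Grothendieck-Lefschetz theorem and generic smoothness.

\section{Cohomology of the endomorphism bundle}

From now on $n\geq 4$, the form $f\in R_d$ defines a smooth hypersurface
$X$, and $E$ is a rank two ACM bundle on $X$. Since
$\mathrm{Pic}\,X$ is generated by $\OX(1)$ (Grothendieck-Lefschetz), we
may write $\Lambda^2E=\OX(e)$. The wedge product identifies $E^\vee$
with $E(-e)$, and so
\begin{equation}\label{end}
E^\vee\otimes E\cong\OX\oplus (S^2E)(-e).
\end{equation}

Let $I\subset R$ be the homogeneous ideal containing $f$ such that
$I/(f)$ is generated by the elements $s\wedge t\in\HH^0_*(\OX)=R/(f)$,
with $s,t\in\HH^0_*(E)$ homogeneous. If $I=R$, then some $s\wedge t$ is
a non-zero constant, and $(s,t):\OX(a)\oplus\OX(b)\to E$ is an
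isomorphism. Thus
\begin{equation}\label{split}
(R/I)_0=0\quad\Longrightarrow\quad E\text{ splits}.
\end{equation}

Minimal homogeneous generators $s_1,\dots,s_r$ of $\HH^0_*(E)$ give an
exact sequence
\begin{equation}\label{resolution}
0\to F_1\stackrel{\phi}{\to}F_0\to E\to 0,
\end{equation}
where $F_0$ is a sum of $r$ line bundles on $\PP^n$. We regard $F_1$ as
a subsheaf of $F_0$. Near a point of $X$, choose a basis $v_1,\dots,v_r$
of $F_0$ such that $v_1,v_2$ map to a basis of $E$ and the other $v_i$
map to zero. Writing $f$ also for a local equation of $X$, we see that
\begin{equation}\label{local}
fv_1,\ fv_2,\ v_3,\ \dots,\ v_r\quad\text{is a local basis of }F_1.
\end{equation}
So $F_1$ is a vector bundle of rank $r$. It has no intermediate
cohomology, because $E$ is ACM and $\HH^0_*(F_0)\to\HH^0_*(E)$ is onto.
Hence it splits, by Horrocks' criterion.

We identify $S^2F_i$ with the sheaf of symmetric tensors in
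$F_i\otimes F_i$, and put
$$K=S^2F_0\cap(F_1\otimes F_0)\subset F_0\otimes F_0.$$

\begin{lemma}\label{sequences}
There are exact sequences of sheaves on $\PP^n$
\begin{gather}
0\to K\to F_1\otimes F_0\to\Lambda^2F_0\to\OX(e)\to 0,\label{wedge}\\
0\to S^2F_1\to K\to (S^2E)(-d)\to 0.\label{sym}
\end{gather}
\end{lemma}

\begin{proof}
The first is the usual presentation of $\Lambda^2(F_0/F_1)$, together
with the fact that $S^2F_0$ is the kernel of
$F_0\otimes F_0\to\Lambda^2F_0$.

For the second, consider the map
$$\mu:(S^2F_0)(-d)\to K/S^2F_1$$
given by multiplication by $f$. It suffices to show that $\mu$ is onto
and has the same kernel as the natural surjection
$(S^2F_0)(-d)\to(S^2E)(-d)$. Away from $X$ both targets are zero. Near a
point of $X$, write a section of $S^2F_0$ as
$\sum a_{ij}v_i\otimes v_j$ with $a_{ij}=a_{ji}$. By (\ref{local}), it
lies in $K$ if and only if $f$ divides $a_{ij}$ whenever $i\leq 2$ or
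$j\leq 2$. It lies in $S^2F_1$ if and only if, in addition, $f^2$
divides $a_{11},a_{12},a_{22}$. Hence $\mu$ is onto, and its kernel
consists of the tensors for which $f$ divides $a_{11},a_{12},a_{22}$.
These are exactly the tensors which map to zero in $S^2E$.
\end{proof}

\begin{cor}\label{cohomology}
For every integer $k$,
$$\HH^i(E^\vee\otimes E(k))\cong
\begin{cases}
(R/I)_{k+d}&\text{if }i=2,\\
0&\text{if }3\leq i\leq n-2.
\end{cases}$$
\end{cor}

\begin{proof}
Let $Q$ be the kernel of $\Lambda^2F_0\to\OX(e)$. The bundles $S^2F_1$,
$F_1\otimes F_0$ and $\Lambda^2F_0$ split, so their $\HH^j_*$ vanish for
$0<j<n$. For $2\leq i\leq n-2$, we therefore get from (\ref{end}),
(\ref{sym}) and (\ref{wedge}), in this order,
\begin{align*}
\HH^i(E^\vee\otimes E(k))&\cong\HH^i((S^2E)(k-e))\\
&\cong\HH^i(K(k+d-e))\cong\HH^{i-1}(Q(k+d-e)).
\end{align*}
If $i\geq 3$, the last group is $\HH^{i-2}(\OX(k+d))=0$. If $i=2$, it is
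the cokernel of
$$\HH^0((\Lambda^2F_0)(k+d-e))\to\HH^0(\OX(k+d)).$$
This is $(R/I)_{k+d}$, since the products $s_p\wedge s_q$ generate
$I/(f)$.
\end{proof}

\section{Deformations of the determinant}

We use generic smoothness in the following form
\cite[Proposition III.10.6]{Hartshorne}. Let $p:W\to Y$ be a morphism of
schemes of finite type over an algebraically closed field of
characteristic zero. Let $W_m$ be the set of closed points of $W$ at
which the map induced by $p$ on Zariski tangent spaces has rank at most
$m$. Then $\dim\overline{p(W_m)}\leq m$. In particular, if $Y$ is an
affine space, the tangent map is onto at every closed point lying over
some dense open subset of $Y$. The scheme $W$ need not be smooth or
irreducible.

\begin{propose}\label{general}
There is a dense open set $U\subset R_d$ such that, whenever $f\in U$
defines a smooth hypersurface $X$ and $E$ is a rank two ACM bundle on
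$X$, we have $(R/I)_j=0$ for all $j\geq d$.
\end{propose}

\begin{proof}
Let $\mathfrak m\subset R$ be the ideal generated by the variables, and
let $A=R/\mathfrak m^{2d+1}$. The pairs $(M,h)$, where $M$ is a
$2d\times 2d$ matrix over $A$ and $h\in R_d$, form a finite dimensional
affine space. Let $W$ be the closed subscheme defined by the equation
$\det M=h^2$ in $A$. Its tangent space at $(M,h)$ consists of the pairs
$(B,g)$ with
\begin{equation}\label{tangent}
\tr(\adj(M)B)=2hg\quad\text{in }A,
\end{equation}
where $\adj$ denotes the adjugate matrix. Take for $U$ the open set
given by generic smoothness for the projection $W\to R_d$. Thus, if
$(M,h)\in W$ and $h\in U$, equation (\ref{tangent}) has a solution $B$
for every $g\in R_d$.

Now let $f\in U$ and $E$ be as in the statement, and view $\phi$ as an
$r\times r$ matrix of forms. By (\ref{local}), the divisor of $\det\phi$
is $2X$, so after scaling a column we have $\det\phi=f^2$. The entries
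of $\phi$ lie in $\mathfrak m$ by minimality, and hence $r\leq 2d$.

Since $f$ annihilates $E$, the matrix $\psi=f\phi^{-1}$ defines a map
$F_0(-d)\to F_1$. Its entries belong to $I$. Indeed,
$\psi\phi\equiv 0$ modulo $f$, so each row of $\psi$ induces a map
$\lambda:E\to\OX(k)$ for some $k$, and modulo $f$ the entries of that
row are the $\lambda(s_j)$. As $E^\vee=E(-e)$, we have
$\lambda(s_j)=s_j\wedge t$ for a section $t$ of $E(k-e)$.

Enlarge $\phi$ and $\psi$ to the block diagonal matrices
$\Phi=\phi\oplus\mathrm{Id}$ and $\Psi=\psi\oplus f\,\mathrm{Id}$ of
size $2d$. Then $\det\Phi=f^2$, $\adj\Phi=f\Psi$, and $\Psi$ still has
entries in $I$. Given $g\in R_d$, solve (\ref{tangent}) at the point
$(\Phi\bmod\mathfrak m^{2d+1},f)$ of $W$. We obtain a matrix $B$ over
$R$ with
$$f\tr(\Psi B)\equiv 2fg\pmod{\mathfrak m^{2d+1}}.$$
Compare the terms of degree $2d$ and cancel $f$. This shows that $2g$ is
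the degree $d$ component of $\tr(\Psi B)\in I$. Since $I$ is
homogeneous, $g\in I$. So $I$ contains $R_d$, and with it $R_j$ for all
$j\geq d$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $h^i(k)=\dim\HH^i(E^\vee\otimes E(k))$. As $E^\vee\otimes E$ is
self-dual and $\omega_X=\OX(d-n-1)$, Serre duality reads
$$h^i(k)=h^{n-1-i}(d-n-1-k).$$
In each case we combine this with Corollary \ref{cohomology}. We call
$X$ general if it has an equation in the set $U$ of Proposition
\ref{general}. The rigidity assertions will follow from the vanishing of
$\HH^1(E^\vee\otimes E)$, the space of first order deformations of $E$.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Since $3\leq n-3\leq n-2$, we have
$$\dim(R/I)_0=h^2(-d)=h^{n-3}(2d-n-1)=0.$$
By (\ref{split}), $E$ splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2a)]
For $n=5$ and any $k$, we have $h^1(k)=h^3(d-6-k)=0$.
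\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2b)]
For $n=5$,
$$\dim(R/I)_0=h^2(-d)=h^2(2d-6)=\dim(R/I)_{3d-6}.$$
When $d\geq 3$ we have $3d-6\geq d$, so the right side is zero by
Proposition \ref{general}. By (\ref{split}), $E$ splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
For $n=4$,
$$h^2(0)=\dim(R/I)_d,\qquad h^1(0)=h^2(d-5)=\dim(R/I)_{2d-5}.$$
When $d\geq 5$ we have $2d-5\geq d$, so both numbers are zero by
Proposition \ref{general}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Adler and S.~Ramanan, {\it Moduli of abelian varieties},
Lecture Notes in Math. 1644, Springer, 1996.

\bibitem{Beauville} A.~Beauville, {\it Determinantal hypersurfaces},
with an appendix by F.-O.~Schreyer, Michigan Math. J. {\bf 48} (2000),
39--64.

\bibitem{Chiantini} L.~Chiantini, {\it Expressing forms as a sum of
Pfaffians}, arXiv:1503.04408.

\bibitem{CM} L.~Chiantini and C.~Madonna, {\it ACM bundles on general
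hypersurfaces in $\PP^5$ of low degree}, Collect. Math. {\bf 56} (2005),
85--96.

\bibitem{Hartshorne} R.~Hartshorne, {\it Algebraic geometry}, Graduate
Texts in Math. 52, Springer, 1977.

\bibitem{Horrocks} G.~Horrocks, {\it Vector bundles on the punctured
spectrum of a local ring}, Proc. London Math. Soc. (3) {\bf 14} (1964),
689--713.

\bibitem{JP} T.~J\'ozefiak and P.~Pragacz, {\it Ideals generated by
Pfaffians}, J. Algebra {\bf 61} (1979), 189--198.

\bibitem{Kleppe} H.~Kleppe, {\it Deformation of schemes defined by
vanishing of Pfaffians}, J. Algebra {\bf 53} (1978), 84--92.

\bibitem{MRR} N.~Mohan Kumar, A.~P.~Rao and G.~V.~Ravindra,
{\it Arithmetically Cohen-Macaulay bundles on hypersurfaces}, Comment.
Math. Helv. {\bf 82} (2007), 829--843; arXiv:math/0507161.

\bibitem{MRR2} N.~Mohan Kumar, A.~P.~Rao and G.~V.~Ravindra,
{\it Arithmetically Cohen-Macaulay bundles on threefold hypersurfaces},
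arXiv:math/0611620.

\bibitem{Ravindra} G.~V.~Ravindra, {\it Curves on threefolds and a
conjecture of Griffiths-Harris}, arXiv:1005.3982.

\bibitem{T1} A.~Tripathi, {\it Splitting of low rank ACM bundles on
hypersurfaces of high dimension}, arXiv:1304.2135.

\bibitem{T2} A.~Tripathi, {\it Rank 3 arithmetically Cohen-Macaulay
bundles on hypersurfaces}, arXiv:1506.03165.

\end{thebibliography}

\end{document}
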